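\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bmo}{{\mathbf m}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\BI}{{\mathbb I}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\renewcommand{\d}{\,\mathrm{d}}

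\begin{document}

\title[Compressible flows in the half-space]
{A short proof of the $L_1$ well-posedness of compressible viscous flows in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Kuo and Shibata on the
local well-posedness of the barotropic Navier--Stokes equations in $\BR^N_+$
with non-slip boundary conditions. The framework is $L_1$ in time and
$B^{s+1}_{q,1}\times B^s_{q,1}$ in space, with $N-1<q<\infty$ and
$-1+N/q\le s<1/q$. The density is eliminated in Lagrange coordinates, and the
linear theory is derived from the stationary Lam\'e problem by a weighted energy
estimate. For initial momenta in $B^s_{q,1}$, we obtain existence and uniqueness
for all these exponents. For initial velocities in $B^s_{q,1}$, their theorem
follows when $s\ge-1/2$ and $(q,s)\ne(2N,-1/2)$. This restriction is necessary:
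for the remaining exponents, some small smooth data have no weak solution in
their class.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $\Omega=\BR^N_+=\{x\in\BR^N\mid x_N>0\}$. We fix exponents
\begin{equation}\label{range}
N-1<q<\infty,\qquad -1+N/q\le s<1/q,
\end{equation}
and write $B^\tau=B^\tau_{q,1}(\Omega)$. A barotropic viscous fluid in $\Omega$,
with density $\rho>0$ and velocity $\bv$, obeys
\begin{equation}\label{ns}\left\{\begin{aligned}
\pd_t\rho+\dv(\rho\bv)&=0&&\text{in $\Omega\times(0,T)$},\\
\rho(\pd_t\bv+\bv\cdot\nabla\bv)-L\bv+\nabla P(\rho)&=0&&\text{in $\Omega\times(0,T)$},\\
\bv|_{\pd\Omega}=0,\quad(\rho,\bv)|_{t=0}&=(\rho_0,\bv_0).
\end{aligned}\right.\end{equation}
Here, $P\in C^\infty((0,\infty))$, and $L=\alpha\Delta+\beta\nabla\dv$ with
$\alpha>0$ and $\alpha+\beta>0$. Kuo and Shibata \cite{KS} solve \eqref{ns} in
the class
\begin{equation}\label{class}\begin{aligned}
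\rho-\rho_0&\in L_1((0,T),B^{s+1})\cap W^1_1((0,T),B^s),\\
\bv&\in L_1((0,T),B^{s+2})\cap W^1_1((0,T),B^s).
\end{aligned}\end{equation}
We shall work with the conservation form of \eqref{ns}:
\begin{equation}\label{cons}\left\{\begin{aligned}
\pd_t\rho+\dv(\rho\bv)&=0,&\rho|_{t=0}&=\rho_0,\\
\pd_t(\rho\bv)+\dv(\rho\bv\otimes\bv)-L\bv+\nabla P(\rho)&=0,&(\rho\bv)|_{t=0}&=\bmo_0.
\end{aligned}\right.\end{equation}
Let $\CA=\BR\oplus B^{s+1}$, and set
\begin{align*}
\CR_M&=\{a\in\CA\mid a\ge1/M,\ \|a\|_\CA\le M\}\qquad(M\ge1),\\
E_T&=\{\bu\in L_1((0,T),B^{s+2})\cap L_2((0,T),B^{s+1})\mid\bu|_{\pd\Omega}=0\}.
\end{align*}
As usual, $\pd_ta=h$, $a|_{t=0}=a_0$ is said to hold weakly if
$$\int_0^T(\langle a,\pd_t\varphi\rangle+\langle h,\varphi\rangle)\d t
+\langle a_0,\varphi(\cdot,0)\rangle=0
\quad\text{for all $\varphi\in C_0^\infty(\Omega\times[0,T))$}.$$
By a \emph{weak solution} we mean a pair
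$0<\rho\in L_\infty((0,T),L_{1,\rm loc}(\Omega))$, $\bv\in E_T$ for which
\eqref{cons} holds weakly. Any pair in the class \eqref{class} with $\rho>0$ and
$\bv|_{\pd\Omega}=0$ has this regularity. For $\bv$ this follows by
interpolation, and for $\rho$ it holds because a bounded family of positive
distributions is bounded in $L_{1,\rm loc}$.

Our main result reads as follows.

\begin{thm}\label{thm:1}
Assume \eqref{range}, and let $M\ge1$.

\thetag1 For every $\bmo_0\in B^s$ there is a $T>0$ such that, for all
$\rho_0\in\CR_M$, problem \eqref{cons} has exactly one weak solution on $(0,T)$.
It satisfies
\begin{equation}\label{reg}\begin{gathered}
\rho\in C([0,T],\CA),\quad\inf\rho>0,\\
\pd_t\rho\in L_2((0,T),B^s),\quad\rho\bv\in W^1_1((0,T),B^s).
\end{gathered}\end{equation}

\thetag2 Assume in addition that
\begin{equation}\label{good}
s\ge-1/2,\qquad(q,s)\ne(2N,-1/2).
\end{equation}
Then for every $\bv_0\in B^s$ there is a $T>0$ such that, for all
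$\rho_0\in\CR_M$, problem \eqref{ns} has exactly one solution in the class
\eqref{class}. It is the weak solution with $\bmo_0=\rho_0\bv_0$.

\thetag3 Suppose that \eqref{good} fails, and let $\rho_*>0$. Then there are
smooth $\rho_0$ and $\bv_0$, with $\|\rho_0-\rho_*\|_{B^{s+1}}+\|\bv_0\|_{B^s}$
arbitrarily small, such that \eqref{cons} with $\bmo_0=\rho_0\bv_0$ has no weak
solution for any $T>0$.
\end{thm}

\begin{remark}
Theorem 1 of \cite{KS} asserts unique solvability in the class \eqref{class},
under \eqref{range}, for $\rho_0$ near a given positive function
$\eta_0\in\rho_*+B^{s+1}$. A small ball around $\eta_0$ lies in some $\CR_M$.
Thus \thetag2 contains that theorem whenever \eqref{good} holds, and no
assumption on $P'$ is needed. As in the proof in \cite{KS}, $T$ depends on
$\bv_0$.

Condition \eqref{good} excludes only exponents with $q\ge2N$ and $s\le-1/2$.
The proof in \cite{KS} does not reach them, since its product estimate requires
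$|s|<N/q$. The earlier version \cite{KS0} assumes $s>-N/q$, which implies
\eqref{good}.

For the excluded exponents, $B^{s+1}$ does not multiply $B^s$, so the term
$\rho\pd_t\bv$ needs an interpretation. We use the standard one, namely
\eqref{cons} with $\bmo_0=\rho_0\bv_0$. For smooth $\rho_0$, this amounts to the
initial condition that \cite{KS} imposes on the Lagrangian velocity. With this
meaning of solution, \thetag3 shows that the statement of \cite{KS} is false for
these exponents, and \thetag1 replaces it. We make no claim about notions of
solution whose initial momentum may differ from $\rho_0\bv_0$.
\end{remark}

The proofs in \cite{KS,KS2} start from Besov space estimates of the explicit
half-space resolvent \cite{Kuo}. They then freeze the density, patch local
solutions together, and pass to the coupled system for density and velocity.
Danchin and Tolksdorf \cite{DT} treat bounded domains with $s=-1+N/q$ and $q<2N$,
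by extrapolation spaces and the theorem of Da Prato and Grisvard \cite{DG}.
None of these steps is needed here. The only boundary value problem whose
solvability we quote is the stationary one, in Sobolev spaces, and the fixed point
argument takes place in the Banach algebra $\CA$.

\subsection{Problem Reformulation}
We use the conservative Lagrangian form of Danchin \cite{D14}. For $\bu\in E_T$,
let
$$X(x,t)=x+\int_0^t\bu(x,t')\d t',\qquad\BF=\nabla X,\qquad J=\det\BF.$$
Put $\BS(\BM)=\alpha\BM+\beta({\rm tr}\,\BM)\BI$, so that
$L\bu=\dv\BS(\nabla\bu)$. Along the flow the density equals $\rho_0/J$, and
\eqref{cons} becomes the single equation
\begin{equation}\label{lag}
\pd_t(\rho_0\bu)-L\bu=\dv\BG(\bu),\qquad(\rho_0\bu)|_{t=0}=\bmo_0,
\end{equation}
where, with $\cof\BF=J(\BF^{-1})^\top$,
$$\BG(\bu)=\BS(\nabla\bu\,\BF^{-1})\cof\BF-\BS(\nabla\bu)-P(\rho_0/J)\cof\BF.$$
This is justified in Lemma \ref{lem:flow}. We fix $\sigma$ with
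$\max(s,0)<\sigma<1/q$; note that $\sigma<s+1$. The existence time is measured by
$$K_T(\bmo)=\inf_{\bg\in B^\sigma}
\bigl(\|\bmo-\bg\|_{B^s}+T^{(\sigma-s)/2}\|\bg\|_{B^\sigma}\bigr).$$
Since $B^\sigma$ is dense in $B^s$, we have $K_T(\bmo)\to0$ as $T\to0$ for each
$\bmo\in B^s$.

\begin{thm}\label{thm:2}
For each $M$ there are $R,\delta\in(0,1)$ with the following properties. Let
$\rho_0\in\CR_M$, $\bmo_0\in B^s$ and $0<T\le\delta$. In the ball
$\|\bu\|_{E_T}\le R$ one has $|\BF-\BI|\le1/2$, and at most one element of this
ball solves \eqref{lag} weakly. Such an element exists if
$K_T(\bmo_0)\le\delta$.
\end{thm}

\subsection{$L_1$ theory for the Lam\'e equations}
Theorem \ref{thm:2} rests on the following linear result.

\begin{thm}\label{thm:evol}
Let $\rho_0\in\CR_M$, $0<T\le1$, $\bmo_0\in B^s$ and $\bff\in L_1((0,T),B^s)$.
Exactly one $\bu\in E_T$ satisfies
\begin{equation}\label{lin}
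\pd_t(\rho_0\bu)-L\bu=\bff,\qquad(\rho_0\bu)|_{t=0}=\bmo_0
\end{equation}
weakly. With $C$ depending on $\rho_0$ only through $M$, and independent of $T$,
$$\|\bu\|_{E_T}\le C\bigl(K_T(\bmo_0)+\|\bff\|_{L_1((0,T),B^s)}\bigr).$$
\end{thm}

We deduce it from a resolvent estimate in $L_p$ that needs no regularity of
$\rho_0$. Let $D_p=\{\bu\in W^2_p\mid\bu|_{\pd\Omega}=0\}$.

\begin{thm}\label{thm:res}
Let $1<p<\infty$, and let $\rho_0$ be measurable with $1/M\le\rho_0\le M$. For
${\rm Re}\,\lambda>0$, the operator $\lambda\rho_0-L:D_p\to L_p$ is bijective, and
$$|\lambda|\,\|(\lambda\rho_0-L)^{-1}\bff\|_p\le C\|\bff\|_p,
\qquad C=C(N,p,\alpha,\beta,M).$$
\end{thm}

\subsection{Short History}
The local theory goes back to Nash \cite{Nash} and, for boundary value problems
in Sobolev spaces, to Solonnikov \cite{Sol}. Critical Besov spaces entered the
subject with Danchin \cite{D00}. He later solved the whole space problem with
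$q<2N$ by contraction in Lagrange coordinates \cite{D14}, and \cite{DT} carries
this over to bounded domains. Our nonlinear step follows \cite{D14}.

For the linear step, the closest work is that of Xu \cite{Xu}. In $\BR^2$ and
$\BR^3$, he proves Gaussian bounds and $L_1$ maximal regularity for
$\rho_0^{-1}L$ with bounded $\rho_0$. He uses the exponential weights of Davies
\cite{Dav} and the symmetry of $e^{t\rho_0^{-1}L}\rho_0^{-1}$. We use both
devices, but apply the weights to the resolvent and need no kernel bounds.
Obtaining $L_1$ integrability from estimates on either side of $B^s$ is the idea
of \cite{DG} in the form given in \cite{KS}.

In the whole space, ill-posedness at critical regularity was proved for $q>2N$ by
Chen, Miao and Zhang \cite{CMZ} (with $N=3$), and for $q=2N$ by Iwabuchi and Ogawa
\cite{IO}. Theorem \ref{thm:1} \thetag3 comes from the same kind of interaction,
in which two high frequencies produce a low one. Necessary conditions on the
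initial momentum are used in another setting in \cite{DK}.

\subsection{Notation}
Function spaces are taken on $\Omega$ unless otherwise stated, and scalar and
vector valued spaces are not distinguished. We write $\|\cdot\|_p$ for the $L_p$
norm and $L_pZ$ for $L_p((0,T),Z)$, and similarly $W^1_1Z$. The space $W^1_{p,0}$
consists of the functions in $W^1_p$ with zero trace, and $W^{-1}_q$ is the dual
of $W^1_{q',0}$. We set $(\nabla\bu)_{ij}=\pd_ju_i$, take the divergence of a
matrix row by row, and use the operator norm for matrices. The space $B^\tau$ is
the restriction of $B^\tau_{q,1}(\BR^N)$, which is normed by
$\sum_{j\ge0}2^{j\tau}\|f_j\|_{L_q(\BR^N)}$, where $f_j$ are the dyadic blocks of
$f$. Constants $C$ may depend on $N,q,s,\sigma,\alpha,\beta,P$ and $M$.

Besides Bernstein's inequalities and elementary semigroup theory, we quote the
following classical facts.

\smallskip
(B1) (See \cite[Chapter 2]{Tri}.) Real interpolation $(\cdot,\cdot)_{\theta,1}$
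between spaces $W^k_q$ or $B^\tau$ of different orders gives the space $B^\tau$ of
the intermediate order. We have
$\|f\|_{B^{\tau+1}}\simeq\|f\|_{B^\tau}+\|\nabla f\|_{B^\tau}$, and
$B^\tau_{q,1}\subset B^{\tau-N/q+N/p}_{p,1}$ for $p\ge q$. The space $B^{N/q}$,
and hence $\CA$, embeds into the bounded continuous functions. Extension by zero
is bounded on $B^\tau$ for $0<\tau<1/q$.

\smallskip
(B2) (See \cite[Theorem 2.87]{BCD}.) If $H\in C_0^\infty(\BR)$, then
$a\mapsto H(a)$ maps bounded subsets of $\CA$ to bounded subsets of $\CA$.

\smallskip
(E) For $1<p<\infty$, the operator $1-L:D_p\to L_p$ is an isomorphism, and its
inverse is bounded from $W^1_p$ to $W^3_p$. This is the $L_p$ theory of the
Dirichlet problem for a strongly elliptic system with constant coefficients; see
\cite{ADN} and \cite[Sections 6--7]{DHP}.

\section{Spectral Analysis}

In this section, we prove Theorem \ref{thm:res}. Dilations of $\Omega$ preserve
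the bounds on $\rho_0$, so we may assume that $|\lambda|=1$.

First let $p\ge2$. For $0\le\theta\le1$, put $V=1-\theta+\theta\lambda\rho_0$. We
claim that, uniformly in $\theta$ and $\lambda$,
\begin{equation}\label{apriori}
\|\bu\|_{W^2_p}\le C\|\bff\|_p\qquad\text{for $\bu\in D_p$ and $\bff=(V-L)\bu$}.
\end{equation}
Fix $z\in\Omega$, and let $w(x)=e^{-\kappa|x-z|}$ with $0<\kappa<1$. Then
$|\nabla w|\le\kappa w$, and $\bg=w\bu\in W^1_{2,0}$ by H\"older's inequality.
Testing the equation with $w^2\bar\bu$ gives
$$\Bigl|\int_\Omega V|\bg|^2\d x+\alpha\|\nabla\bg\|_2^2+\beta\|\dv\bg\|_2^2\Bigr|
\le C\kappa\|\bg\|_{W^1_2}^2+\|w\bff\|_2\|\bg\|_2,$$
where $\|\nabla\bg\|_2^2=\sum_{i,j}\|\pd_jg_i\|_2^2$. On $W^1_{2,0}$ we have
$\|\dv\bg\|_2\le\|\nabla\bg\|_2$. Hence the sum of the last two terms on the left
is at least $\min(\alpha,\alpha+\beta)\|\nabla\bg\|_2^2$. Moreover,
$\omega=\lambda^{-1/2}$ satisfies ${\rm Re}\,\omega\ge1/\sqrt2$ and
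${\rm Re}\,(\omega V)\ge1/(\sqrt2M)$. So the left side is at least
$c\|\bg\|_{W^1_2}^2$ with $c>0$. Fixing $\kappa$ small, we obtain
$$\|w\bu\|_2\le C\|w\bff\|_2.$$
Let $\bu_\epsilon(z)$ be the mean of $\bu$ over the cube $z+(0,\epsilon)^N$. The
last inequality yields
$$|\bu_\epsilon(z)|^2\le C_\epsilon\int_\Omega e^{-2\kappa|x-z|}|\bff(x)|^2\d x.$$
Young's inequality in $L_{p/2}$ now gives
$\|\bu_\epsilon\|_p\le C_\epsilon\|\bff\|_p$. Since
$\|\bu-\bu_\epsilon\|_p\le C\epsilon\|\nabla\bu\|_p$, (E) implies
$$\|\bu\|_{W^2_p}\le C(\|\bff\|_p+\|\bu\|_p)
\le C_\epsilon\|\bff\|_p+C\epsilon\|\nabla\bu\|_p.$$
For small $\epsilon$ this is \eqref{apriori}. The operator $V-L$ is bijective at
$\theta=0$ by (E), and hence at $\theta=1$ by the method of continuity.

It remains to treat $p<2$. Integration by parts shows that the operators
$(1-L)^{-1}$ on $L_p$ and on $L_{p'}$ are transposes of each other. The same is
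therefore true of $L$ with domains $D_p$ and $D_{p'}$, and of $\lambda\rho_0-L$.
Thus the case $p<2$ follows from the case $p'>2$. \qed

\section{$L_1$ semigroup}

In this section, we prove Theorem \ref{thm:evol}. We begin with a product
estimate of the familiar type, cf. \cite[Chapter 2]{BCD}. We include the proof
because the exact range matters. Its second case is used only for Theorem
\ref{thm:1} \thetag2.

\begin{lem}\label{lem:prod}
The estimate $\|af\|_{B^\tau}\le C\|a\|_\CA\|f\|_{B^\tau}$ holds for
$0<\tau\le s+1$. Under \eqref{good}, it also holds for $\tau=s$. Moreover, if
$H\in C^\infty((0,\infty))$, then $a\mapsto H(a)$ is bounded and Lipschitz from
$\CR_M$ to $\CA$.
\end{lem}

\begin{proof}
Put $r=s+1\ge N/q$. After extension to $\BR^N$, it is enough to prove for dyadic
blocks that
$$\|a_kf_j\|_{B^\tau}\le C2^{kr+j\tau}\|a_k\|_q\|f_j\|_q.$$
Suppose that $\tau>0$ or $|j-k|\ge3$. Estimating the block of lower frequency in
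$L_\infty$, we get the factor $2^{\tau\max(j,k)+r\min(j,k)}$. This is at most
$2^{kr+j\tau}$, because $\tau\le r$.

Otherwise $|j-k|\le2$ and $\tau=s\le0$, so that $q\ge N\ge2$. Bernstein's
inequality from $L_{q/2}$ to $L_q$ gives the factor
$\sum_{0\le l\le j+5}2^{l(s+N/q)}$, which we must bound by $C2^{j(2s+1)}$. If
$s>-1/2$, this follows from $s+N/q\le2s+1$. If $s=-1/2$, then $q>2N$ by
\eqref{range} and \eqref{good}, and the sum is bounded.

In particular, $\CA$ is a Banach algebra. The last assertion follows from (B2),
the convexity of $\CR_M$, and
$H(a)-H(b)=(a-b)\int_0^1H'(b+\theta(a-b))\d\theta$.
\end{proof}

Let $\rho_0\in\CR_M$. By Theorem \ref{thm:res}, the operator $A=\rho_0^{-1}L$ with
domain $D_p$ generates a bounded analytic semigroup on $L_p$, with bounds uniform
in $\rho_0$. Set
$$S(t)=e^{tA}\rho_0^{-1}.$$
Its Laplace transform is $(\lambda\rho_0-L)^{-1}$, so the operators $S(t)$ on
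$L_q$ and on $L_{q'}$ are transposes of each other.

\begin{lem}\label{lem:S}
The operator $S(t)$ extends to $W^{-1}_q$. For $0<t\le1$ and
$\sigma\le\tau\le\sigma+2$,
$$\|S(t)\bff\|_{B^\tau}\le Ct^{-(\tau-\sigma)/2}\|\bff\|_{B^\sigma},\qquad
\|S(t)\bff\|_{B^\tau}\le Ct^{-(\tau+1)/2}\|\bff\|_{W^{-1}_q}.$$
\end{lem}

\begin{proof}
Odd reflection makes $(L_q,D_q)$ a retract of $(L_q(\BR^N),W^2_q(\BR^N))$. As
$\sigma<1/q$, it is bounded on $B^\sigma$. Hence
$(L_q,D_q)_{\sigma/2,1}=B^\sigma$. The operators $e^{tA}$ and $tAe^{tA}$ are
uniformly bounded on $L_q$ and on $D_q$, and so on $B^\sigma$. By Lemma
\ref{lem:prod}, multiplication by $\rho_0^{\pm1}$ is bounded on $B^\sigma$. Thus
$$\|S(t)\bff\|_{B^\sigma}+t\|LS(t)\bff\|_{B^\sigma}\le C\|\bff\|_{B^\sigma}.$$
By (E) and (B1), $(1-L)^{-1}$ maps $B^\sigma$ to $B^{\sigma+2}$. This gives the
first estimate for $\tau=\sigma$ and $\tau=\sigma+2$, and interpolation gives the
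rest.

Next, analyticity and (E) give $\|S(t)\bff\|_{W^k_p}\le Ct^{-k/2}\|\bff\|_p$ for
$k=0,2$, and hence for $k=1$. Taking $p=q$, we see that $S(t):L_q\to B^\sigma$ has
norm at most $Ct^{-\sigma/2}$. Transposing $S(t):L_{q'}\to W^1_{q',0}$, we see
that $S(t):W^{-1}_q\to L_q$ has norm at most $Ct^{-1/2}$. The second estimate
follows by applying $S(t)=S(t/3)\rho_0S(t/3)\rho_0S(t/3)$ along the chain
$W^{-1}_q\to L_q\to B^\sigma\to B^\tau$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:evol}.}
Extend $\bff\in B^s$ to $\BR^N$, and put $c_j=2^{js}\|\bff_j\|_{L_q(\BR^N)}$. The
restriction of $\bff_j$ to $\Omega$ has norm at most $C2^{j(\sigma-s)}c_j$ in
$B^\sigma$, and at most $C2^{-j(s+1)}c_j$ in $W^{-1}_q$. For $\ell=1,2$, Lemma
\ref{lem:S} with $\tau=s+2/\ell$ gives
$$\|S(t)\bff_j\|_{B^{s+2/\ell}}\le Cc_j\,t^{-1/\ell}
\min\bigl\{(4^jt)^{(\sigma-s)/2},\,(4^jt)^{-(s+1)/2}\bigr\}.$$
Since $-1<s<\sigma$, the right side has norm $Cc_j$ in $L_\ell(0,\infty)$. Summing
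over $j$, we find
\begin{equation}\label{L1}
\|S(\cdot)\bff\|_{E_1}\le C\|\bff\|_{B^s}.
\end{equation}
Lemma \ref{lem:S} also gives
$\|S(\cdot)\bg\|_{E_T}\le CT^{(\sigma-s)/2}\|\bg\|_{B^\sigma}$. Therefore
$\|S(\cdot)\bmo_0\|_{E_T}\le CK_T(\bmo_0)$. By \eqref{L1} and Minkowski's
inequality,
$$\bu(t)=S(t)\bmo_0+\int_0^tS(t-t')\bff(t')\d t'$$
satisfies the required estimate. For data with values in $B^\sigma$, it is the
mild solution of $\pd_t\bu=A\bu+\rho_0^{-1}\bff$, so it solves \eqref{lin} weakly.
General data follow by density.

For uniqueness, let $\bu\in E_T$ solve \eqref{lin} with zero data, and put
$\bU(t)=\int_0^t\bu\d t'$. For almost every $t$, we have $\bU\in W^1_{q,0}$ and
$L\bU=\rho_0\bu\in L_q$. Integration by parts shows that $\bU(t)$ lies in the
domain of the transpose of $L|_{D_{q'}}$, which is $D_q$. Thus $\bU$ is a strong
solution of $\pd_t\bU=A\bU$ with $\bU(0)=0$, and so $\bU=0$. \qed

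\section{A proof of Theorem \ref{thm:2}}

In this section, we prove Theorem \ref{thm:2} and then return to Euler
coordinates. Write $\BG(\bu)=\CM(\BF)\nabla\bu-\Pi(\BF)$, where
$$\CM(\BF)\BM=\BS(\BM\BF^{-1})\cof\BF-\BS(\BM),\qquad
\Pi(\BF)=P(\rho_0/\det\BF)\cof\BF.$$
The coefficients of $\CM$ and $\Pi$ are polynomials in the entries of $\BF$, in
$1/J$ and in $P(\rho_0/J)$. Choose a ball around $\BI$ in $\CA^{N\times N}$ on
which $|\BF-\BI|\le1/2$. By Lemma \ref{lem:prod}, the coefficients are bounded
Lipschitz maps from this ball to $\CA$, uniformly in $\rho_0\in\CR_M$. Also,
$\CM(\BI)=0$.

The map $\bu\mapsto\BF-\BI=\int_0^t\nabla\bu\d t'$ is linear and bounded from
$E_T$ to $C([0,T],\CA)$, uniformly in $T$. Hence, for small $R$ and
$\|\bu\|_{E_T},\|\bw\|_{E_T}\le R$,
$$\|\BG(\bu)-\BG(\bw)\|_{L_1\CA}\le C(R+T)\|\bu-\bw\|_{E_T},\qquad
\|\BG(0)\|_{L_1\CA}\le CT.$$
Let $\Phi(\bu)$ be the solution of \eqref{lin} with $\bff=\dv\BG(\bu)$. Since
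$\dv:\CA\to B^s$ is bounded, Theorem \ref{thm:evol} gives a constant $C_1\ge1$
such that
$$\|\Phi(\bu)-\Phi(\bw)\|_{E_T}\le C_1(R+T)\|\bu-\bw\|_{E_T},\qquad
\|\Phi(0)\|_{E_T}\le C_1(K_T(\bmo_0)+T).$$
Take $R\le1/(4C_1)$ and $\delta=R/(4C_1)$. For $T\le\delta$, the map $\Phi$ has
Lipschitz constant at most $1/2$ on the ball of radius $R$, which gives
uniqueness. If $K_T(\bmo_0)\le\delta$, then $\|\Phi(0)\|_{E_T}\le R/2$. So $\Phi$
maps the ball into itself and has a fixed point. \qed

\medskip
The next lemma connects \eqref{lag} with \eqref{cons}.

\begin{lem}\label{lem:flow}
Let $\rho_0\in\CR_M$, $\bmo_0\in B^s$ and $\bu\in E_T$. Assume that the maps
$X(\cdot,t)$ are bijections of $\Omega$ whose inverses $Y(\cdot,t)$ are uniformly
Lipschitz. Put $\bv=\bu\circ Y$ and $\rho=(\rho_0/J)\circ Y$.

\thetag{a} We have $\bv\in E_T$, $\rho\in C([0,T],\CA)$ and $\inf\rho>0$.

\thetag{b} The function $\rho$ is the only element of $L_\infty L_{1,\rm loc}$
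that solves the first line of \eqref{cons} weakly.

\thetag{c} The pair $(\rho,\bv)$ is a weak solution if and only if $\bu$ solves
\eqref{lag} weakly.
\end{lem}

\begin{proof}
The function $J$ is continuous, bounded away from zero, and equal to $1$ at $t=0$.
So $\inf J>0$, and $\BF^{-1}$ and $\rho_0/J$ belong to $C([0,T],\CA)$.

Composition with $Y(\cdot,t)$ preserves $W^1_{q,0}$. It is uniformly bounded on
$L_q$ and $W^1_q$, and hence on $B^\tau$ for $0<\tau<1$. By Lemma \ref{lem:prod}
and the formula
$$\nabla(f\circ Y)=(\nabla f\,\BF^{-1})\circ Y,$$
boundedness on $B^\tau$ with $0<\tau\le s+1$ implies boundedness on $B^{\tau+1}$.
With interpolation, this covers all $0<\tau\le s+2$. Composition is also strongly
continuous in $t$ on $L_q$. By the interpolation inequality and the density of
$B^{s+2}$, it is therefore strongly continuous on $B^{s+1}$. This proves
\thetag{a}.

By mollification, all our weak identities extend to compactly supported test
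functions with $\varphi$ and $\nabla\varphi$ continuous and
$\pd_t\varphi\in L_2L_\infty$. Here we use that the conserved quantities lie in
$L_2L_{1,\rm loc}$ and that $\bmo_0\in W^{-1}_q$. Let $\psi=\varphi\circ X$. Since
$\bu,\bv\in L_2L_\infty$, if one of $\varphi$ and $\psi$ is a smooth test
function, then the other lies in this larger class. In both cases,
$$\pd_t\psi=(\pd_t\varphi+\bv\cdot\nabla\varphi)\circ X,\qquad
\nabla\psi=(\nabla\varphi\circ X)\BF,\qquad\psi|_{t=0}=\varphi|_{t=0}.$$
Thus, for any $\tilde\rho\in L_\infty L_{1,\rm loc}$,
$$\iint\tilde\rho\,(\pd_t\varphi+\bv\cdot\nabla\varphi)\d y\d t
=\iint J\,(\tilde\rho\circ X)\,\pd_t\psi\d x\d t.$$
So $\tilde\rho$ solves the first line of \eqref{cons} exactly when
$J\,(\tilde\rho\circ X)=\rho_0$, which is \thetag{b}. Likewise, with
$\BT=\BS(\nabla\bv)-P(\rho)\BI$ and vector valued $\varphi$,
\begin{multline*}
\iint\bigl(\rho\bv\cdot(\pd_t\varphi+\bv\cdot\nabla\varphi)-\BT:\nabla\varphi\bigr)\d y\d t\\
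=\iint\bigl(\rho_0\bu\cdot\pd_t\psi-((\BT\circ X)\cof\BF):\nabla\psi\bigr)\d x\d t.
\end{multline*}
Since $(\BT\circ X)\cof\BF=\BS(\nabla\bu)+\BG(\bu)$, this proves \thetag{c}.
\end{proof}

\noindent{\bf A proof of Theorem \ref{thm:1}.}

\emph{Step 1: existence in} \thetag1.
Choose $T\le\delta$ with $K_T(\bmo_0)\le\delta$, and let $\bu$ be given by Theorem
\ref{thm:2}. The zero extension of $X(x,t)-x$ to $\BR^N$ is $1/2$-Lipschitz in
$x$. So $X(\cdot,t)$ extends to a bijection of $\BR^N$ with $2$-Lipschitz inverse,
which fixes every point outside $\Omega$. Lemma \ref{lem:flow} then gives a weak
solution with $\rho\in C([0,T],\CA)$ and $\inf\rho>0$.

For any weak solution with these two properties, we have $\rho\bv\in L_2B^{s+1}$
and $\BT-\rho\bv\otimes\bv\in L_1\CA$. Equations \eqref{cons} then yield
\eqref{reg}, and $\bmo_0$ is the trace of $\rho\bv$ in $B^s$.

\smallskip
\emph{Step 2: from Euler to Lagrange coordinates.}
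Suppose that $s<0$, and let $\bv\in E_T$. The zero extension of $\bv$ is Lipschitz
in space, with a constant that is integrable in time. So its flow $X$ consists of
uniformly bi-Lipschitz bijections of $\Omega$. They are of class $C^1$, with
$$\pd_t\BF=(\nabla\bv\circ X)\BF,\qquad\BF|_{t=0}=\BI.$$
Since $0<s+1<1$, bi-Lipschitz maps preserve $B^{s+1}$. Hence
$\bu=\bv\circ X\in L_2B^{s+1}$ and $\nabla\bv\circ X\in L_1B^{s+1}$. Solving the
linear equation for $\BF$ in the algebra $\CA^{N\times N}$, we find
$\BF\in C([0,T],\CA)$. Therefore $\nabla\bu=\pd_t\BF\in L_1B^{s+1}$, and
$\bu\in E_T$.

Thus Lemma \ref{lem:flow} applies to every $\bv\in E_T$. By its parts \thetag{a}
and \thetag{b} and by Step 1, when $s<0$ and $\rho_0\in\CR_M$, every weak solution
satisfies \eqref{reg} and has $\bmo_0\in B^s$.

\smallskip
\emph{Step 3: uniqueness in} \thetag1.
We may assume that $s<0$. Indeed, if $s\ge0$, the pair $(\max(q,3N/2),-1/3)$
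satisfies \eqref{range} and \eqref{good}, and by (B1) all our spaces embed into
the corresponding spaces for this pair.

Take two weak solutions with the same data. By Step 2, both pairs $(\rho,\rho\bv)$
are continuous in $\CA\times B^s$. Let $[0,t_0]$ be the largest interval on which
they agree, and suppose that $t_0<T$. Restart both at $t_0$, where the density
lies in some $\CR_{M'}$ and the momentum lies in $B^s$. By Step 2 and Lemma
\ref{lem:flow}, the two Lagrangian velocities solve \eqref{lag} with the same
data. On a short interval, both have norm at most $R$, so they coincide by Theorem
\ref{thm:2}. This contradicts the choice of $t_0$.

\smallskip
\emph{Step 4: proof of} \thetag2.
Assume \eqref{good}, and put $Z=L_2B^{s+1}\cap W^1_1B^s$. Let $\rho$ have the
first three properties in \eqref{reg}. Then multiplication by $\rho^{\pm1}$
preserves $Z$, and for $\bw\in Z$,
$$\pd_t(\rho^{\pm1}\bw)=\rho^{\pm1}\pd_t\bw\pm\rho^{\pm1-1}\bw\,\pd_t\rho.$$
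To see this, mollify $\rho$ and $\bw$ in time. By Lemma \ref{lem:prod}, both terms
on the right converge in $L_1B^s$. In particular, if $\bv\in Z\cap E_T$ and the
continuity equation holds, then
$$\pd_t(\rho\bv)+\dv(\rho\bv\otimes\bv)=\rho(\pd_t\bv+\bv\cdot\nabla\bv),\qquad
(\rho\bv)|_{t=0}=\rho_0\,\bv|_{t=0}.$$
So \eqref{ns} and \eqref{cons} with $\bmo_0=\rho_0\bv_0$ are equivalent for such
pairs.

By Lemma \ref{lem:prod}, $K_T(\rho_0\bv_0)\le CK_T(\bv_0)$. Step 1 therefore gives
a weak solution with $\bmo_0=\rho_0\bv_0$, on an interval that does not depend on
$\rho_0\in\CR_M$. Since $\rho\bv\in Z$, we have $\bv\in Z$. Hence this solution
lies in the class \eqref{class} and solves \eqref{ns}.

Conversely, let $(\rho,\bv)$ solve \eqref{ns} in the class \eqref{class}. As in
Step 3, we may assume that $s<0$. We have $\bv\in Z\cap E_T$ and
$\rho\in L_\infty L_{1,\rm loc}$. By Step 2 and Lemma \ref{lem:flow} \thetag{a},
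\thetag{b}, $\rho\in C([0,T],\CA)$ and $\inf\rho>0$. Then
$\pd_t\rho=-\dv(\rho\bv)\in L_2B^s$. So $(\rho,\bv)$ is a weak solution, and it is
unique by Step 3.

\smallskip
\emph{Step 5: proof of} \thetag3.
Now either $s<-1/2$ or $(q,s)=(2N,-1/2)$. Fix a ball $Q\Subset\Omega$ with centre
$x_0$, and $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ on $Q$. We first show that
there is no estimate
\begin{equation}\label{false}
\|ab\|_{B^s}\le C\|a\|_{B^{s+1}}\|b\|_{B^s}\qquad(a,b\in C_0^\infty(Q)).
\end{equation}
For real valued $g\in C_0^\infty(Q)$ and $\tau\in\BR$, we have
$$\limsup_{n\to\infty}n^{-\tau}\|g\cos nx_1\|_{B^\tau}\le C_\tau\|g\|_q,$$
because the blocks with $2^j$ not comparable to $n$ contribute $O(n^{-k})$ for
every $k$. In particular, $g^2\cos^2nx_1\to g^2/2$ in $B^s$. Taking
$a=b=g\cos nx_1$ in \eqref{false}, we would get
$$\|g^2\|_{B^s}\le C\|g\|_q^2\lim_{n\to\infty}n^{2s+1}.$$
This is absurd if $s<-1/2$. If $(q,s)=(2N,-1/2)$, we pair $g^2$ with
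$\chi|x-x_0|^{1-N}$. This function belongs to $B^{1/2}_{q',\infty}(\BR^N)$, the
dual of $B^{-1/2}_{q,1}(\BR^N)$. We would get
$$\int_Qg^2|x-x_0|^{1-N}\d x\le C\|g^2\|_N$$
for all $g$, which is false because $|x-x_0|^{1-N}\notin L_{N/(N-1)}(Q)$.

Hence, given $\epsilon>0$, there are $a^{(k)},b^{(k)}\in C_0^\infty(Q)$, $k\ge1$,
with
$$\|a^{(k)}\|_{B^{s+1}}+\|b^{(k)}\|_{B^s}\le\epsilon2^{-k},\qquad
\|a^{(k)}b^{(k)}\|_{B^s}\ge k.$$
Choose a vector $z$ parallel to $\pd\Omega$, so long that the functions
$\chi(\cdot-kz)$ have disjoint supports. Put $a=\sum_ka^{(k)}(\cdot-kz)$ and
$b=\sum_kb^{(k)}(\cdot-kz)$. These functions are smooth, and
$\|a\|_{B^{s+1}}+\|b\|_{B^s}\le\epsilon$. Multiplication by $\chi(\cdot-kz)$ is
bounded on $B^s$ uniformly in $k$, so $ab\notin B^s$.

Take $\rho_0=\rho_*+a$ and $\bv_0=(b,0,\dots,0)$. For small $\epsilon$, $\rho_0$
lies in some $\CR_M$, while $\rho_0\bv_0\notin B^s$. By Step 2, there is no weak
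solution with these data. This finishes the proof of Theorem \ref{thm:1}. \qed

\end{document}
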